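\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\title[Singularities on no Frobenius split variety]
{Strongly $F$-regular singularities that occur on no proper
Frobenius split variety}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Frobenius splittings, strongly $F$-regular singularities,
terminal singularities, log canonical centers, Fano varieties,
smooth equivalence}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{step}{Step}
\newtheorem{ex}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
In every positive characteristic, we construct strongly $F$-regular
singularities that occur on no proper Frobenius split variety of any
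dimension, even up to a smooth factor. There are examples of dimension
four, and there are terminal examples with arbitrarily large minimal
log discrepancy. It follows that $F$-pure graded rings do not realize
all strongly $F$-regular singularity types. Over the complex numbers,
we construct for each $n$ a four-dimensional klt singularity that
occurs, up to a smooth factor, on no variety of Fano type of dimension
at most $n$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec1}

This paper asks whether the mild singularities of birational geometry
can always be placed on the global varieties that they are modeled on.

We begin with two cases in which this is possible. If $G$ is a finite
linear group whose order is invertible in the ground field, then
$\mathbb A^n/G$ is an open subset of the Fano type variety
$\mathbb P^n/G$. The affine cone over a Fano variety, polarized by
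a multiple of the anticanonical divisor, is an open subset of the
projective cone, which is again a Fano variety. Such examples underlie
the dictionary that matches klt singularities with varieties of Fano
type, and log canonical singularities with log Calabi--Yau pairs.
In positive characteristic, the dictionary matches strongly
$F$-regular singularities with globally $F$-regular varieties, and
$F$-pure singularities with Frobenius split varieties
(see \cite{mr}, \cite{hw}, and \cite{ss}).

The minimal model program is very effective at producing models on
which the log canonical divisor is positive. Odaka and Xu \cite{ox}
and Fujino and Hashizume \cite{fh} constructed log canonical
modifications, and Hacon and Xu \cite{hx} constructed log canonical
closures. The hypotheses that remain in \cite[Theorem 1.1]{fh} can be
removed with the recently announced existence of good minimal models
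(see \cite{openai} and \cite{abundance}; we do not use these preprints).
We study the opposite sign, that is, models on which the canonical
divisor is nonpositive. In positive characteristic we show that
such models, in the sense of Frobenius splitting, need not exist.
The obstruction comes from adjunction to a center of higher codimension,
whose characteristic zero version is the subject of \cite[Section 5]{fh}.

\subsection{Singularities of Frobenius split varieties}
Let $k$ be an algebraically closed field. We call closed points
$x\in X$ and $v\in V$ of $k$-schemes of finite type
\emph{smoothly equivalent} if there is an isomorphism of $k$-algebras
\[
\widehat{\mathcal O}_{X,x}[[s_1,\ldots,s_a]]\simeq
\widehat{\mathcal O}_{V,v}[[s'_1,\ldots,s'_b]]
\]
for some $a,b\geq 0$. The equivalence classes are the singularity
types of Vakil's Murphy's law \cite{vakil}, taken over $k$.

\begin{thm}\label{thm1.1}
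Assume that $k$ has characteristic $p>0$. Then there are a
$\mathbb Q$-Gorenstein strongly $F$-regular fourfold $X$ and a closed
point $x\in X$ which is not smoothly equivalent to any point of any
proper Frobenius split $k$-scheme.
\end{thm}

The theorem puts no bound on the dimension of the Frobenius split
scheme and no condition on its other singularities. It applies in
particular to all globally $F$-regular projective varieties.

\begin{ex}\label{ex1.2}
Here is the fourfold of Theorem \ref{thm1.1}. Take a family of
pairwise nonisomorphic Frobenius split smooth cubic surfaces
\[
F(\gamma;u_0,u_1,u_2,u_3)=0,\qquad \gamma\in\Gamma^\circ,
\]
over an affine open subset $\Gamma^\circ$ of a supersingular elliptic
curve. Let $r>4(p-1)$ be a prime, let $\mu_r$ act on $\mathbb A^4$ by
scalars, and put
\[
X=\{F=0\}/\mu_r\subset\Gamma^\circ\times(\mathbb A^4/\mu_r).
\]
Any point of $\Gamma^\circ\times\{0\}$ will serve as $x$. Each fiber
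of $X\to\Gamma^\circ$ is an open subset of a Frobenius split
projective cone, so the obstruction cannot be seen on a transversal slice.
\end{ex}

This fourfold has a divisor of log discrepancy $1/r$. Our second theorem
shows that small log discrepancies are not needed.

\begin{thm}[Terminal examples]\label{thm1.3}
Assume that $k$ has characteristic $p>0$, and let $c\geq 1$ be a real
number. Then there is a $\mathbb Q$-Gorenstein strongly $F$-regular
variety $X$, whose singular locus is a smooth curve $\Sigma$, such that
\begin{itemize}
\item[\rm (i)] every prime divisor over $X$ with center contained in
$\Sigma$ has log discrepancy greater than $c$, so that $X$ is
terminal, and
\item[\rm (ii)] no closed point of $\Sigma$ is smoothly equivalent
to a point of a proper Frobenius split $k$-scheme.
\end{itemize}
\end{thm}

\subsection{Graded rings}
Many of the standard examples of strongly $F$-regular rings are
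graded. The next statement shows that graded rings and their
localizations miss some singularity types altogether.

\begin{cor}\label{cor1.4}
Let $x\in X$ be as in Theorem \ref{thm1.1}, or a singular closed point
of a variety as in Theorem \ref{thm1.3}. Let $R=\bigoplus_{i\geq 0}R_i$
be a finitely generated $F$-pure $k$-algebra with $R_0=k$. Then $x$ is
not smoothly equivalent to any closed point of $\operatorname{Spec}R$.
\end{cor}

\subsection{Varieties of Fano type}
Over $\mathbb C$, we combine the same construction with dlt blow-ups
and Birkar's boundedness of complements.

\begin{thm}\label{thm1.5}
For every positive integer $n$, there are a complex klt fourfold $X$
and a closed point $x\in X$ which is not smoothly equivalent to any
point of any projective variety of Fano type of dimension at most $n$.
\end{thm}

Theorem \ref{thm1.5} falls short of the full analog of Theorem
\ref{thm1.1}, because $X$ depends on $n$. We do not know whether one
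complex klt singularity works for all $n$. All our examples are
non-isolated and non-Gorenstein. We also make no claim about the
central open problems on these singularities, namely the ACC for
minimal log discrepancies and the termination of flips.

The proof brings together three known ideas. The first goes back to
Whitney's cross-ratio example \cite{whitney}: the moduli of
transversal singularities are invariants of a germ. The second is
that centers of $F$-purity inherit Frobenius splittings
(see \cite{mr} and \cite{schwede}). The third is that Frobenius
splittings force ordinarity (see, for example, \cite{jr}).
A strongly $F$-regular variety has no proper center of $F$-purity.
What makes the argument work is Lemma \ref{lem4.1}, which produces a
curve in such a variety that is nevertheless compatible with every
Frobenius splitting, on every smooth neighborhood.

The paper is organized as follows. Section \ref{sec2} lists the
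results that we quote. In Section \ref{sec3}, we construct the
singularities and show that their formal neighborhoods remember a
prescribed curve. Section \ref{sec4} contains the proofs of Theorems
\ref{thm1.1} and \ref{thm1.3} and of Corollary \ref{cor1.4}.
Section \ref{sec5} treats characteristic zero.

Throughout, $k$ is algebraically closed and schemes are separated and
of finite type over $k$. A variety is an integral scheme. We write
$A(E,X,B)$ for the log discrepancy of a prime divisor $E$ over a pair
$(X,B)$, and $A(E,X)$ when $B=0$.

\section{Preliminaries}\label{sec2}

For singularities of pairs we follow \cite{kollar}, and for Frobenius
splittings we follow \cite{bk}. In Definition \ref{def2.1}, Lemma
\ref{lem2.2}, and Theorem \ref{thm2.3}, the field $k$ has
characteristic $p>0$.

\begin{defn}[Frobenius splittings]\label{def2.1}
An additive map $\varphi\colon\mathcal O_V\to\mathcal O_V$ is
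\emph{$p^{-1}$-linear} if $\varphi(f^pg)=f\varphi(g)$ for all local
sections $f$ and $g$. It is a \emph{splitting} if moreover
$\varphi(1)=1$, and $V$ is \emph{Frobenius split} if it has a
splitting. A finitely generated $k$-algebra is $F$-pure exactly when
its spectrum is Frobenius split. A closed subscheme $Z$ is
\emph{compatible} with $\varphi$ if
$\varphi(\mathcal I_Z)\subset\mathcal I_Z$. A splitting of $V$ induces
a splitting of each compatible subscheme. For an ideal $J$, we write
$J^{[p]}$ for the ideal generated by the $p$-th powers of its elements.
\end{defn}

\begin{lem}\label{lem2.2}
The following statements hold.
\begin{itemize}
\item[\rm (i)] A Frobenius split scheme is reduced. Its irreducible
components and its product with $\mathbb P^1$ are Frobenius split.
\item[\rm (ii)] A $p^{-1}$-linear map extends uniquely along an
\'etale morphism. The same is true along a finite surjective morphism
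of normal varieties that is \'etale in codimension one.
\item[\rm (iii)] The normalization of a Frobenius split variety is
Frobenius split.
\end{itemize}
\end{lem}

\begin{proof}
These facts are standard. For (i), see \cite[Chapter 1]{bk}.
The \'etale case of (ii) holds because the relative Frobenius of an
\'etale morphism is an isomorphism. In the second case, we extend over
the \'etale locus and then across its complement by normality.

For (iii), let $\varphi$ be a splitting of an affine domain $A$,
extended to its fraction field. Let $A^\nu$ be the normalization and
$\mathfrak c$ the conductor. Take $a\in\mathfrak c$ and $f\in A^\nu$.
Since $f\varphi(a)=\varphi(f^pa)\in A$, we have
$\varphi(\mathfrak c)\subset\mathfrak c$. Hence
$a\varphi(f)=\varphi(a^pf)\in\mathfrak c$. Multiplication by
$\varphi(f)$ therefore preserves the nonzero finite $A$-module
$\mathfrak c$, and so $\varphi(f)\in A^\nu$.
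\end{proof}

\begin{thm}\label{thm2.3}
We use the following results on $F$-singularities.
\begin{itemize}
\item[\rm (i)] {\rm(\cite{fedder}, \cite{hw}).}
Let $(S,\mathfrak n)$ be the local ring of a closed point of a smooth
variety, and let $0\ne H\in\mathfrak n$. Then $S/(H)$ is $F$-pure if
and only if $H^{p-1}\notin\mathfrak n^{[p]}$. If $S/(H)$ is normal and
$(Hh)^{p-1}\notin\mathfrak n^{[p]}$, then the pair
$(\operatorname{Spec}S/(H),\operatorname{div}h)$ is $F$-pure, and hence
log canonical.
\item[\rm (ii)] {\rm(\cite{fw}, \cite{hh}).}
A positively graded Gorenstein $F$-pure $k$-algebra with an isolated
singularity and negative $a$-invariant is strongly $F$-regular.
\item[\rm (iii)] {\rm(\cite{hh}).}
A Gorenstein local ring of a variety is strongly $F$-regular if its
quotient by some regular sequence is.
\item[\rm (iv)] {\rm(\cite{hh-strong}).}
A direct summand of a strongly $F$-regular ring is strongly
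$F$-regular.
\end{itemize}
\end{thm}

To pass from formal to \'etale neighborhoods, we use Artin approximation,
which holds in every characteristic.

\begin{thm}[{\cite[Corollary 2.6]{artin}}]\label{thm2.4}
Two closed points of $k$-schemes whose completed local rings are
isomorphic over $k$ have a common \'etale neighborhood.
\end{thm}

\section{Construction of the singularities}\label{sec3}

In this section, $k$ has arbitrary characteristic $p\geq 0$, and
$\Gamma$ is a fixed smooth projective curve. We first place $\Gamma$
birationally in the moduli space of cubic surfaces.

\begin{lem}\label{lem3.1}
There are a nonempty affine open subset $\Gamma^\circ\subset\Gamma$ and
a cubic form $F\in\mathcal O(\Gamma^\circ)[u_0,\ldots,u_3]$ with the
following properties.
\begin{itemize}
\item[\rm (i)] The surfaces
$S_\gamma=\{F(\gamma;u)=0\}\subset\mathbb P^3$, for closed points
$\gamma\in\Gamma^\circ$, are smooth and pairwise nonisomorphic.
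\item[\rm (ii)] If $p>0$, then
$F(\gamma;u)^{p-1}\notin(u_0^p,\ldots,u_3^p)$ for every closed point
$\gamma\in\Gamma^\circ$.
\end{itemize}
\end{lem}

\begin{proof}
Let $P_1,\ldots,P_4$ be the standard projective frame of $\mathbb P^2$.
The pairs $(P_5,P_6)$ for which $P_1,\ldots,P_6$ are in general position
form an open subset $M\subset\mathbb A^4$. Blowing up the six points
gives a family over $M$ that contains every smooth cubic surface.
The Weyl group of type $E_6$ acts on $M$ by changing the marking; it is
generated by the permutations of the points and a standard quadratic
transformation. Two fibers are isomorphic exactly when the
corresponding points lie in one orbit (see \cite{do}). Let $W$ be the
image of this finite group in $\operatorname{Aut}(M)$.

If $p>0$, the condition in (ii) is an open condition on cubic forms and
does not depend on the coordinates. It holds for $u_0u_1u_2$, and hence
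for some smooth cubic. So it defines a nonempty open subset
$M'\subset M$. If $p=0$, we put $M'=M$.

Choose a closed point $o\in M'$ with trivial stabilizer in $W$, and
take it as the origin of $\mathbb A^4$. Embed an affine open subset of
$\Gamma$ as a closed curve $C\subset\mathbb A^4$ through $o$.
The group $\mathrm{GL}_4$ is transitive on $\mathbb A^4\setminus\{o\}$.
After moving $C$ by a general element of this group, we may therefore
assume that $o$ is the only point of the orbit $Wo$ on $C$.

Put $C'=C\cap M'$. For $1\ne w\in W$, the irreducible closed curve
$w(C\cap M)\subset M$ does not contain $o$, so it meets $C'$ in a
finite set. We remove these finite sets from $C'$ and call the result
$\Gamma^\circ$. Its points lie in distinct orbits. After shrinking
$\Gamma^\circ$, the anticanonical embedding of the family over
$\Gamma^\circ$ is defined by a single cubic form $F$.
\end{proof}

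\begin{nota}\label{nota3.2}
We fix $F$ as in Lemma \ref{lem3.1}, a prime $r\ne p$, an integer
$m\geq 0$, and nonzero residues $a_1,\ldots,a_m\in\mathbb Z/r$ such that
\begin{equation}\label{eq3.1}
1+a_1+\cdots+a_m\ne 0\quad\text{in }\mathbb Z/r.
\end{equation}
By the Chinese remainder theorem, there are integers $b_j\geq 4$ that
are nonzero in $k$ and satisfy $a_jb_j=3$ in $\mathbb Z/r$. We put
\[
H=F(\gamma;u)+\sum_{j=1}^m t_j^{b_j},\qquad
Y=\{H=0\}\subset\Gamma^\circ\times\mathbb A^4_u\times\mathbb A^m_t.
\]
Let $G=\mu_r$ act trivially on $\Gamma^\circ$, with weight $1$ on each
$u_i$, and with weight $a_j$ on $t_j$. Then $H$ has weight $3$, so $G$
acts on $Y$. We put
\[
X=Y/G.
\]
The image of $\Gamma^\circ\times\{0\}$ in $X$ is denoted by $\Sigma$.
It is isomorphic to $\Gamma^\circ$, and we identify the two curves.
\end{nota}

\begin{lem}\label{lem3.3}
The variety $X$ is normal and $\mathbb Q$-Gorenstein of dimension
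$m+4$. Its singular locus is $\Sigma$, and $Y\to X$ is \'etale outside
$\Sigma$. If $p>0$, then $X$ is strongly $F$-regular.
\end{lem}

\begin{proof}
At a point of $Y$ with $t_j\ne 0$, we have
$\partial H/\partial t_j\ne 0$. At a point with $t=0$ and $u\ne 0$,
some $\partial F/\partial u_i$ is nonzero because $S_\gamma$ is smooth.
Hence the hypersurface $Y$ is smooth outside
$\Gamma^\circ\times\{0\}$, which has codimension $m+3$. So $Y$ is
normal. Its fibers over $\Gamma^\circ$ are weighted cones, so it is
connected and thus irreducible.

Since $r$ is prime and all the weights are nonzero, $G$ acts freely
outside $\Gamma^\circ\times\{0\}$. Let $\tau$ be a local parameter of
$\Gamma^\circ$ at $\gamma$. Near $(\gamma,0)$, the sheaf $\omega_Y$ is
generated by
\begin{equation}\label{eq3.2}
\sigma=\operatorname{Res}
\frac{d\tau\wedge du_0\wedge\cdots\wedge du_3\wedge
dt_1\wedge\cdots\wedge dt_m}{H}.
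\end{equation}
Its weight is $1+\sum a_j$. By \eqref{eq3.1}, the divisor $K_X$ has
Cartier index exactly $r$ at each point of $\Sigma$. In particular,
these points are singular.

Assume that $p>0$. The ring $k[u]/(F(\gamma;u))$ has $a$-invariant $-1$,
so it is strongly $F$-regular by Lemma \ref{lem3.1} and Theorem
\ref{thm2.3} (i) and (ii). Its local ring at the vertex is the quotient
of $\mathcal O_{Y,(\gamma,0)}$ by the regular sequence
$\tau,t_1,\ldots,t_m$. By Theorem \ref{thm2.3} (iii), $Y$ is strongly
$F$-regular. Since $r\ne p$, Theorem \ref{thm2.3} (iv) applies to
$\mathcal O(X)\subset\mathcal O(Y)$.
\end{proof}

\begin{lem}\label{lem3.4}
Let $(\gamma,s)$ and $(\gamma',s')$ be closed points of
$\Sigma\times\mathbb A^a$. If the completed local rings of
$X\times\mathbb A^a$ at these points are isomorphic over $k$, then
$\gamma=\gamma'$.
\end{lem}

\begin{proof}
Let $A$ be the completed local ring at $(\gamma,s)$, and let $B$ be the
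completed local ring of $Y\times\mathbb A^a$ at the point above it.
Thus $A=B^G$. We show that $A$ determines the surface $S_\gamma$.

Let $\sigma$ be the generator of $\omega_B$ obtained from
\eqref{eq3.2}. The reflexive powers of the canonical module of $A$ are
$\omega_A^{[j]}=(B\sigma^j)^G$. The weight of $\sigma$ generates
$\mathbb Z/r$, so the decomposition of $B$ into eigenspaces reads
\[
B\simeq\bigoplus_{j=0}^{r-1}\omega_A^{[j]}.
\]
The multiplication on the right is defined by the generator $\sigma^r$
of $\omega_A^{[r]}$. Any other generator differs from $\sigma^r$ by a
unit of $A$. This unit has an $r$-th root by Hensel's lemma, so the
other generator gives an isomorphic algebra. Hence $A$ determines $B$
up to isomorphism over $k$.

Since $b_j\geq 4$, the initial form of $H$ at our point is
$F(\gamma;u)$. The tangent cone of $B$ is therefore the product of the
affine cone over $S_\gamma$ and a linear space. This linear space is the
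singular locus of the tangent cone, and projecting from it recovers
$S_\gamma$. Under the hypothesis of the lemma we obtain
$S_\gamma\simeq S_{\gamma'}$, and so $\gamma=\gamma'$ by Lemma
\ref{lem3.1} (i).
\end{proof}

The next lemma turns this local information into a rational map
defined on a global subvariety.

\begin{lem}\label{lem3.5}
Let $V$ be a variety and let $v\in V$ and $x\in\Sigma$ be closed points
with
\[
\widehat{\mathcal O}_{V,v}\simeq
\widehat{\mathcal O}_{X,x}[[s_1,\ldots,s_a]].
\]
Then there are a normal affine variety $U$ and \'etale morphisms
\[
V\overset{\alpha}{\longleftarrow}U
\overset{\beta}{\longrightarrow}X\times\mathbb A^a
\]
such that
\begin{itemize}
\item[\rm (i)] $\Sigma_U=\beta^{-1}(\Sigma\times\mathbb A^a)$ is a
smooth variety, and
\item[\rm (ii)] the closure $Z$ of $\alpha(\Sigma_U)$ in $V$ admits a
dominant rational map $Z\dashrightarrow\Gamma$.
\end{itemize}
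\end{lem}

\begin{proof}
Theorem \ref{thm2.4} gives a common \'etale neighborhood of $v$ and
$(x,0)$. After shrinking it, we obtain $U$ satisfying (i). The induced
morphism $g\colon\Sigma_U\to\Gamma^\circ$ is smooth, and hence dominant.

Since $\alpha$ is \'etale, the extension $k(\Sigma_U)/k(Z)$ is finite
and separable. Choose a dense open subset $Z_0\subset Z$ such that its
inverse image $\Sigma_0\subset\Sigma_U$ is finite and \'etale over
$Z_0$. Let $y,y'\in\Sigma_0$ be closed points with the same image $z$.
Then
\[
\widehat{\mathcal O}_{X\times\mathbb A^a,\beta(y)}\simeq
\widehat{\mathcal O}_{V,z}\simeq
\widehat{\mathcal O}_{X\times\mathbb A^a,\beta(y')}.
\]
By Lemma \ref{lem3.4}, we have $g(y)=g(y')$. Thus the two morphisms
\[
\Sigma_0\times_{Z_0}\Sigma_0\rightrightarrows\Gamma^\circ
\]
agree on closed points. Their source is reduced, so they are equal.
By \'etale descent, $g|_{\Sigma_0}$ factors through a morphism
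$Z_0\to\Gamma^\circ$, which is dominant.
\end{proof}

\section{Proof of Theorems \ref{thm1.1} and \ref{thm1.3}, and
Corollary \ref{cor1.4}}\label{sec4}

In this section $p>0$. We consider the following condition on the
weights in Notation \ref{nota3.2}.
\begin{itemize}
\item[$(*)$] No nonconstant monomial in $u_0,\ldots,u_3,t_1,\ldots,t_m$
whose exponents are all at most $p-1$ is $G$-invariant.
\end{itemize}
Applied to the monomials $t_j$ and $u_0t_1\cdots t_m$, condition $(*)$
gives $a_j\ne 0$ and \eqref{eq3.1}. So any weights satisfying $(*)$ are
allowed in Notation \ref{nota3.2}.

\begin{lem}\label{lem4.1}
Assume $(*)$. Let $U$ be a variety with a smooth morphism $U\to X$, and
let $\Sigma_U$ be the inverse image of $\Sigma$. Then $\Sigma_U$ is
compatible with every $p^{-1}$-linear map
$\varphi\colon\mathcal O_U\to\mathcal O_U$.
\end{lem}

\begin{proof}
Let $J=(u_0,\ldots,u_3,t_1,\ldots,t_m)\subset\mathcal O(Y)$. The ideal
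of $\Sigma$ in $X$ is $I=J^G$. Since $G$ is linearly reductive, $I$ is
spanned over $\mathcal O(\Gamma^\circ)$ by the images of the nonconstant
invariant monomials. By $(*)$, each such monomial is divisible by the
$p$-th power of one of the variables. Hence
\begin{equation}\label{eq4.1}
I\subset J^{[p]}.
\end{equation}

We may assume that $U$ is affine. Put $\widetilde U=U\times_XY$,
$I_U=I\mathcal O(U)$, and $J_U=J\mathcal O(\widetilde U)$. By flatness,
$I_U$ is the ideal of $\Sigma_U$ and $I_U=J_U\cap\mathcal O(U)$.
The scheme $\widetilde U$ is normal, and $\widetilde U\to U$ is finite
and \'etale in codimension one. By Lemma \ref{lem2.2} (ii), $\varphi$
extends to a $p^{-1}$-linear map $\psi$ on $\mathcal O(\widetilde U)$.
The rule $\psi(f^pg)=f\psi(g)$ shows that
$\psi(J_U^{[p]})\subset J_U$. Together with \eqref{eq4.1}, this gives
\[
\varphi(I_U)\subset\psi(J_U^{[p]})\cap\mathcal O(U)
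\subset J_U\cap\mathcal O(U)=I_U. \qedhere
\]
\end{proof}

\begin{rem}\label{rem4.2}
There is no conflict with the strong $F$-regularity of $X$. That
property provides $p^{-e}$-linear maps which do not preserve $I$, but
only for some $e\geq 1$. Lemma \ref{lem4.1} says that $e=1$ is never
enough, and a Frobenius splitting is a map with $e=1$.
\end{rem}

The following lemma is a version, for rational maps, of the familiar
fact that Frobenius splitting implies ordinarity.

\begin{lem}\label{lem4.3}
A proper Frobenius split variety $Z$ has no dominant rational map to a
supersingular elliptic curve.
\end{lem}

\begin{proof}
By Lemma \ref{lem2.2} (iii), we may assume that $Z$ is normal. Suppose
that $g\colon Z\dashrightarrow\Gamma$ is such a map, and put $K=k(Z)$.
If $k(\Gamma)\subset K^p$, then $k(\Gamma)^{1/p}\subset K$, and this is
again the function field of a supersingular elliptic curve. Since
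$\bigcap_eK^{p^e}=k$, finitely many such replacements lead to
$k(\Gamma)\not\subset K^p$. Then $g^*\theta\ne 0$ for a nonzero
invariant $1$-form $\theta$ on $\Gamma$.

Let $Z_1$ be the largest smooth open subset of $Z$ on which $g$ is
defined. Its complement has codimension at least two, so
$H^0(Z_1,\mathcal O_{Z_1})=k$. Let $B^1$ be the sheaf of locally exact
$1$-forms on $Z_1$, and let $\mathrm{Fr}$ be the absolute Frobenius.
The sequence
\[
0\longrightarrow\mathcal O_{Z_1}\longrightarrow
\mathrm{Fr}_*\mathcal O_{Z_1}\overset{d}{\longrightarrow}B^1
\longrightarrow 0
\]
is split, so it remains exact on global sections. Since $d$ kills
constants, $H^0(Z_1,B^1)=0$.

On the other hand, supersingularity means that the Cartier operator
kills $\theta$, that is, $\theta$ is locally exact. Hence $g^*\theta$ is
a nonzero element of $H^0(Z_1,B^1)$. This is a contradiction.
\end{proof}

Both main theorems follow from the next statement by choosing the
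weights.

\begin{thm}\label{thm4.4}
In Notation \ref{nota3.2}, assume that $\Gamma$ is a supersingular
elliptic curve and that $(*)$ holds. Then no closed point $x\in\Sigma$
of $X$ is smoothly equivalent to a point of a proper Frobenius split
$k$-scheme.
\end{thm}

\begin{proof}
Suppose that $x$ is smoothly equivalent to a point $v$ of a proper
Frobenius split scheme $V$. Replacing $V$ by $V\times(\mathbb P^1)^b$,
we may assume that
\[
\widehat{\mathcal O}_{V,v}\simeq
\widehat{\mathcal O}_{X,x}[[s_1,\ldots,s_a]].
\]
This ring is a domain, so only one irreducible component of $V$ passes
through $v$. By Lemma \ref{lem2.2} (i), we may replace $V$ by that
component. Let $\varphi$ be a splitting of $V$, and take $U$,
$\Sigma_U$, and $Z$ as in Lemma \ref{lem3.5}.

By Lemma \ref{lem2.2} (ii), $\varphi$ extends to $U$. By Lemma
\ref{lem4.1}, the extension is compatible with $\Sigma_U$. Let $\eta$
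and $\eta'$ be the generic points of $Z$ and $\Sigma_U$. Then
$\mathcal O_{V,\eta}\to\mathcal O_{U,\eta'}$ is an injective local
homomorphism, and therefore
\[
\varphi(\mathfrak m_\eta)\subset
\mathfrak m_{\eta'}\cap\mathcal O_{V,\eta}=\mathfrak m_\eta.
\]
On an open set meeting $Z$, a function lies in $\mathcal I_Z$ exactly
when its germ at $\eta$ lies in $\mathfrak m_\eta$. Hence $Z$ is
compatible with $\varphi$, and $Z$ is a proper Frobenius split variety.
By Lemma \ref{lem3.5} (ii), it dominates $\Gamma$ rationally. This
contradicts Lemma \ref{lem4.3}.
\end{proof}

A supersingular elliptic curve exists in every positive characteristic.
For the rest of this section, $\Gamma$ is such a curve.

\begin{proof}[Proof of Theorem \ref{thm1.1}]
Take $m=0$ and a prime $r>4(p-1)$. Then $r\ne p$. A nonconstant
monomial in $u_0,\ldots,u_3$ with exponents at most $p-1$ has degree
between $1$ and $4(p-1)$, so $(*)$ holds. The assertion follows from
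Lemma \ref{lem3.3} and Theorem \ref{thm4.4}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1.3}]
For $a\in\mathbb Z/r$, let $\langle a\rangle\in\{0,\ldots,r-1\}$ be its
representative. In Step \ref{step1} we choose the weights by counting.
In Step \ref{step2} we bound the log discrepancies as in the Reid--Tai
criterion.

\begin{step}\label{step1}
We find $m$, $r$, and $a_1,\ldots,a_m$ that satisfy $(*)$ and
\begin{equation}\label{eq4.2}
\sum_{j=1}^m\langle ia_j\rangle>cr\qquad\text{for }i=1,\ldots,r-1.
\end{equation}

Choose $m>c$ so large that $8p^{m+4}c^m/m!<1/2$. By Bertrand's
postulate, there is a prime $r$ with $4p^{m+4}<r<8p^{m+4}$. Choose
$(a_1,\ldots,a_m)$ uniformly at random from $(\mathbb Z/r)^m$.

There are fewer than $p^{m+4}$ monomials to be tested in $(*)$. A
monomial in the $u_i$ alone is not invariant, since its degree is less
than $r$. A monomial involving some $t_j$ is invariant with probability
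$1/r$, since the exponent of $t_j$ is a unit modulo $r$. So $(*)$ fails
with probability less than $1/4$.

Now fix $i$. The tuple $(ia_1,\ldots,ia_m)$ is also uniformly
distributed. The number of $m$-tuples of positive integers with sum at
most $cr$ is $\binom{\lfloor cr\rfloor}{m}\leq(cr)^m/m!$. Hence the
probability that all $a_j$ are nonzero and \eqref{eq4.2} fails for this
$i$ is at most $c^m/m!$. Summing over $i$ gives at most
$rc^m/m!<1/2$.

Condition $(*)$ implies that all $a_j$ are nonzero. So $(*)$ and
\eqref{eq4.2} hold together with probability greater than $1/4$, and we
fix such weights.
\end{step}

\begin{step}\label{step2}
Let $X$ be the variety of Notation \ref{nota3.2} for these weights. By
Lemma \ref{lem3.3} and Theorem \ref{thm4.4}, only (i) remains to be
proved.

Let $\mathfrak n=(\tau,u,t)$ be the maximal ideal of the ambient space
of $Y$ at $(\gamma,0)$. Modulo $(\tau,t_1^p,\ldots,t_m^p)$, we have
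\[
(Ht_1\cdots t_m)^{p-1}\equiv
F(\gamma;u)^{p-1}(t_1\cdots t_m)^{p-1}.
\]
By Lemma \ref{lem3.1} (ii), it follows that
$(Ht_1\cdots t_m)^{p-1}\notin\mathfrak n^{[p]}$. By Theorem
\ref{thm2.3} (i), the pair $(Y,\sum_j\operatorname{div}t_j)$ is log
canonical along $\Gamma^\circ\times\{0\}$.

Let $E$ be a prime divisor over $X$ with center in $\Sigma$. Let
$\widetilde E$ be a prime divisor over $Y$ lying above $E$, and let $e$
be the ramification index. The extension $k(Y)/k(X)$ is Galois of prime
degree $r\ne p$. So the ramification is tame and $e\in\{1,r\}$. Since
$Y\to X$ is \'etale in codimension one, we obtain
\begin{equation}\label{eq4.3}
A(E,X)=\frac1e\,A(\widetilde E,Y)\geq
\frac1e\sum_{j=1}^m\operatorname{ord}_{\widetilde E}(t_j).
\end{equation}
Every term in the sum is a positive integer. If $e=1$, then
$A(E,X)\geq m>c$.

Suppose that $e=r$. Then $G$ is the inertia group of $\widetilde E$.
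It acts trivially on the residue field, and it acts on the conormal line
of $\widetilde E$ with some weight $l\ne 0$ in $\mathbb Z/r$. The
function $t_j$ has weight $a_j$, so
$l\operatorname{ord}_{\widetilde E}(t_j)=a_j$ in $\mathbb Z/r$. With
$i=l^{-1}$, this gives
$\operatorname{ord}_{\widetilde E}(t_j)\geq\langle ia_j\rangle$.
By \eqref{eq4.2} and \eqref{eq4.3}, we again have $A(E,X)>c$.
\end{step}

Since $c\geq 1$ and $X\setminus\Sigma$ is smooth, $X$ is terminal.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1.4}]
Give the variable $T$ degree one. The ring $R[T]$ is $F$-pure, so it has
a splitting $\varphi$. For $f$ homogeneous of degree $d$, let
$\varphi_0(f)$ be the component of $\varphi(f)$ of degree $d/p$, which
we take to be zero if $p\nmid d$. The additive extension of $\varphi_0$
is again a splitting. Its extension to $R[T]_h$, for $h$ homogeneous,
preserves the subring of degree zero. Hence the projective scheme
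$\operatorname{Proj}R[T]$ is Frobenius split. It contains
$\operatorname{Spec}R$ as the open subset $T\ne 0$, so Theorems
\ref{thm1.1} and \ref{thm1.3} give the assertion.
\end{proof}

\section{Proof of Theorem \ref{thm1.5}}\label{sec5}

Here $k=\mathbb C$, and complements take the place of splittings. An
\emph{$N$-complement} of a normal projective variety $V$ is an effective
$\mathbb Q$-divisor $B$ such that $(V,B)$ is log canonical and
$N(K_V+B)\sim 0$.

\begin{thm}[Birkar]\label{thm5.1}
For every $n$, there is a positive integer $N$ such that every
projective variety of Fano type of dimension at most $n$ has an
$N$-complement.
\end{thm}

This is \cite[Theorem 1.7]{birkar}, applied after a small
$\mathbb Q$-factorialization and a $(-K)$-minimal model program.
The counterpart of Theorem \ref{thm4.4} is the following statement,
which involves no bound on the dimension.

\begin{thm}\label{thm5.2}
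In Notation \ref{nota3.2}, assume that $m=0$ and that $\Gamma$ has
genus at least two. Then $X$ is klt. If $N<r$, then no closed point
$x\in\Sigma$ of $X$ is smoothly equivalent to a point of a normal
projective variety that has an $N$-complement.
\end{thm}

\begin{proof}
The blow-up of $Y$ along $\Gamma^\circ\times\{0\}$ is a crepant
resolution. So $Y$ is canonical and $X$ is klt. The group $G$ fixes the
exceptional divisor pointwise. The image of this divisor is therefore a
prime divisor over $X$ with center $\Sigma$ and log discrepancy $1/r$.

Suppose that $x$ is smoothly equivalent to a point of $V$, and that $B$
is an $N$-complement of $V$. Multiplying $(V,B)$ by copies of
$(\mathbb P^1,0+\infty)$, we may assume that we are in the situation of
Lemma \ref{lem3.5}. Log discrepancies are preserved by smooth
morphisms. So there is a prime divisor $E$ over $V$ with center $Z$ and
with log discrepancy $1/r$, computed near the generic point of $Z$,
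where $K_V$ is $\mathbb Q$-Cartier. Hence
\[
0\leq A(E,V,B)\leq\frac1r<\frac1N.
\]
Since $N(K_V+B)$ is Cartier, $A(E,V,B)\in\frac1N\mathbb Z$, and
thus $A(E,V,B)=0$.

Take a $\mathbb Q$-factorial dlt blow-up $(V',B')\to(V,B)$ on which $E$
is a divisor (see \cite[Theorem 2.10]{fh} and
\cite[Section 1.4]{kollar}). By adjunction, $E$ is normal and carries a
dlt pair $(E,B_E)$ with $K_E+B_E\sim_{\mathbb Q}0$. Since $E$ dominates
$Z$, Lemma \ref{lem3.5} gives a dominant rational map
$E\dashrightarrow\Gamma$. A rational map from a dlt pair to a
projective variety without rational curves is a morphism \cite{hm}.
Let $E\to\Gamma'$ be the Stein factorization of this morphism. Then
$\Gamma'$ has genus at least two.

The canonical bundle formula for log canonical pairs \cite{fg} gives
\[
K_{\Gamma'}+B_{\Gamma'}+M_{\Gamma'}\sim_{\mathbb Q}0,
\]
where $B_{\Gamma'}$ is effective and $\deg M_{\Gamma'}\geq 0$. This
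contradicts $\deg K_{\Gamma'}>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1.5}]
Take $N$ as in Theorem \ref{thm5.1}, choose a prime $r>N$ and a curve
$\Gamma$ of genus two, and apply Theorem \ref{thm5.2}.
\end{proof}

\begin{rem}\label{rem5.3}
A splitting of a normal variety is a section of the $(p-1)$-st power
of its anticanonical sheaf, whatever the dimension is. The integer $N$
of Theorem \ref{thm5.1}, in contrast, must grow with $n$. This is why
one singularity suffices in Theorem \ref{thm1.1}, while our proof of
Theorem \ref{thm1.5} needs a different one for each $n$.
\end{rem}

\end{document}
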